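\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\QED}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{A Short Proof of the Variational Principle\\
for the Ising Model Restricted to a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the variational principle of Maes, Redig and Van Moffaert for the
projection of the low temperature Ising plus phase from the FKG inequality,
subadditivity and the Peierls bound for one contour. No decay estimate for the
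potential is needed. The proof covers all translation invariant measures and
shows that the maximizer is unique.
\end{abstract}

\section{Introduction}

This paper concerns the law $\nu^+$ of the spins on a line in the low
temperature plus phase of the two-dimensional Ising model. This measure is not
Gibbsian \cite{Sch}, but it has an almost surely convergent potential
\cite{DS}, \cite{MV}. Maes, Redig and Van Moffaert \cite{MRV} showed that it
obeys a variational principle. The first part says that $\nu^+$ maximizes
entropy minus energy, and that the relative entropy density is the same for all
tempered boundary conditions. The second part says that, under a moment
condition, every maximizer has the conditional probabilities of $\nu^+$.

Their proof rests on the exponential decay of the potential beyond a
configuration dependent length, which comes from a percolation estimate for two
copies of the Ising model \cite{BS}, \cite{MV}. That length must then be
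controlled when two configurations are glued together, and a cluster expansion
is used to check the moment condition for $\nu^+$. Fern\'andez, Le Ny and Redig
\cite{FLR} shortened the second part and removed the moment condition, again
taking the decay estimates as input.

We avoid these estimates by splitting the influence of a boundary condition on
an interval of length $n$ in two. The spins within distance $O(n)$ contribute
$o(n)$ to the energy {\em whatever their values}: the worst case is all minus,
and the energy of a minus interval is subadditive in its length. The remaining
spins are so far away that the crudest Peierls bound screens them off. For the
second part we apply the same Peierls bound to a small perturbation of the plus
phase.

Section 2 fixes the notation. Section 3 describes the model and the earlier
results. Section 4 proves two classical lemmas in the form we need, and
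Section 5 contains the variational principle.

\section{Definitions and Notations}

\subsection{Configurations and entropy}

Let $\Omega=\{-1,+1\}^{\Z}$, with the pointwise order and the shifts
$\theta_i\sigma(j)=\sigma(i+j)$. The constant configurations are $+$ and $-$.
The configuration $\sigma_V\omega_{V^c}$ equals $\sigma$ on $V$ and $\omega$
elsewhere, and $\sigma^V:=\sigma_V+_{V^c}$. Thus $-^A$ is minus exactly on $A$.
Limits $\lim_V$ and symbols $o(|V|)$ refer to intervals $V\ni0$ with
$|V|\to\infty$.

Let $\cT$ be the set of translation invariant probability measures on $\Omega$.
Entropy and relative entropy in $V$ are
\[
S_V(\mu)=-\sum_{\sigma_V}\mu(\sigma_V)\log\mu(\sigma_V),\qquad
S_V(\mu|\rho)=\sum_{\sigma_V}\mu(\sigma_V)
 \log\frac{\mu(\sigma_V)}{\rho(\sigma_V)}\ \geq0 .
\]
Their limits per site are written $s(\mu)$ and $s(\mu|\rho)$. The first exists
for all $\mu\in\cT$ by subadditivity. For a probability measure $\rho$ and a
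bounded function $G$, the {\em tilt of $\rho$ by $G$} is
$\rho_G=e^G\rho/\rho(e^G)$. If $G$ depends only on the spins in $V$, Jensen's
inequality gives
\begin{equation}\label{jensen}
\mu(G)-S_V(\mu|\rho)\ \leq\ \log\rho(e^G)\ \leq\ \rho_G(G).
\end{equation}

\subsection{Tempered configurations and measures}

We use the classes of \cite{MRV}. For $1<\alpha<9/8$ let
\[
l_i^{\alpha,\pm}(\omega)=\min\Big\{n\geq1:\
 \frac1k\sum_{j=0}^{k-1}\omega(i\pm j)\geq\frac{8\alpha}9
 \ \mbox{ for all }k\geq n\Big\}.
\]
Then $\omega\in\Omega_\alpha$ means that, for some $\epsilon>0$, we have
$l_i^{\alpha,\pm}(\omega)\leq|i|^{1/(3+\epsilon)}$ for all large $|i|$. A
measure $\nu\in\cT$ belongs to $\cM$ if, for some such $\alpha$ and some $c>0$,
we have $\nu[l_0^{\alpha,\pm}>n]\leq e^{-cn}$ for all $n\geq1$.

Only a weaker property will matter. Put
\[
K_N=\{\omega:\ \omega\mbox{ has at most $\ell/8$ minus spins in $[-\ell,\ell]$,
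for every $\ell\geq N$}\}
\]
and $K=\bigcup_NK_N$. An average spin of at least $8/9$ means a fraction of at
most $1/18$ of minus spins. So if $l_i^{\alpha,\pm}(\omega)$ are finite for one
$i$, then $[-\ell,\ell]$ contains at most $\ell/9+O(1)$ minus spins. If
$l_0^{\alpha,\pm}(\omega)\leq\ell$, it contains at most $(\ell+1)/9$. Hence
\begin{equation}\label{temp}
\Omega_\alpha\subset K,\qquad\mbox{and}\qquad
\nu(K_N^c)\leq2e^{-cN}\quad\mbox{for }\nu\in\cM,\ N\geq8 .
\end{equation}

\section{The restricted Ising model}

\subsection{The model}

Configurations on $\Z^2$ are denoted by $X$. For finite $\Delta\subset\Z^2$, let
$\PP_\Delta^\eta$ be the Ising measure in $\Delta$ with boundary condition
$\eta$. Its weights are proportional to $\exp[\beta\sum X(x)X(y)]$, the sum
being over the nearest neighbor bonds that meet $\Delta$. By the FKG inequality
(see \cite{FV}, Chapter 3), increasing functions are positively correlated under
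$\PP_\Delta^\eta$, this measure is stochastically increasing in $\eta$, and
$\PP_\Delta^+$ is stochastically decreasing in $\Delta$. The letter $\Lambda$
denotes a square centered at the origin. The plus phase
$\PP=\lim_\Lambda\PP_\Lambda^+$ is translation invariant. We identify $\Z$ with
$\Z\times\{0\}$, and $\nu^+$ is the marginal of $\PP$ on this line.

As in \cite{MRV}, $\beta$ is large. To be definite, {\em we assume
$\beta\geq80$}.

\subsection{Specification and potential}

Extend $\omega\in\Omega$ by plus spins off the line. For finite $V\subset\Z$
take the monotone limit
\begin{equation}\label{spec}
\gamma_V(\sigma|\omega)=\lim_\Lambda\
 \PP^{\,\omega}_{(\Lambda\setminus\Z)\cup V}[X_V=\sigma_V].
\end{equation}
The family $\Gamma=(\gamma_V)$ is the specification of Fern\'andez and Pfister,
in terms of which the variational principle is formulated. Let
$\nu\circ\gamma_V$ be the measure obtained from $\nu$ by resampling the spins in
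$V$ with $\gamma_V$. Let $\cG(\Gamma)$ be the set of $\nu$ with
$\nu\circ\gamma_V=\nu$ for all $V$. We recall from \cite{FP} that, at every
temperature, $\Gamma$ is a translation invariant monotone specification, that it
is right-continuous ($\gamma_V(\cdot|\omega^W)\to\gamma_V(\cdot|\omega)$ as
$W\uparrow\Z$), and that $\nu^+\in\cG(\Gamma)$.

Put $b_i(\omega)=\log[\gamma_{\{i\}}(+|\omega)/\gamma_{\{i\}}(-|\omega)]$. By
(\ref{spec}),
\begin{equation}\label{b}
b_i\mbox{ is increasing},\qquad |b_i|\leq8\beta ,
\end{equation}
and turning $\sigma(i)$, $i\in V$, from plus to minus multiplies
$\gamma_V(\sigma|\omega)$ by $\exp[-b_i(\sigma_V\omega_{V^c})]$. So the energy of
a finite set $A$ of minus spins,
\[
H(A)=\log\frac{\gamma_V(+|+)}{\gamma_V(-^A|+)}\qquad(V\supset A),
\]
does not depend on $V$, and $H(A\cup\{i\})-H(A)=b_i(-^A)$ for $i\notin A$. Adding
the sites of $B$ one at a time, we get from (\ref{b}) that
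\begin{equation}\label{sub}
|H(B)|\leq8\beta|B|,\qquad H(A\cup B)\leq H(A)+H(B)\quad
\mbox{if }A\cap B=\emptyset .
\end{equation}

Write $H_V(\sigma)=H(\{i\in V:\sigma(i)=-1\})$. The {\em telescoping potential}
$U$ of \cite{MRV} is zero except on intervals, where
\begin{equation}\label{U}
U([j,k],\cdot)=H_{[j,k]}-H_{[j,k-1]}-H_{[j+1,k]}+H_{[j+1,k-1]}\qquad(j\leq k).
\end{equation}
For an interval $V$ the sum $\sum_{A\subset V}U(A,\cdot)$ telescopes to $H_V$,
which is therefore the Hamiltonian with free boundary conditions. With
$Z_V=\sum_{\sigma_V}e^{-H_V(\sigma)}$, the energy density and the pressure are
\begin{equation}\label{eP}
e_\mu^U=\mu\Big(\sum_{A\ni0}\frac{U(A,\cdot)}{|A|}\Big),\qquad
P(U)=\lim_V\frac{\log Z_V}{|V|}.
\end{equation}

\subsection{Earlier results}

\begin{theorem}[Maes, Redig, Van Moffaert, \cite{MRV}]\label{old}
For large $\beta$:
\begin{enumerate}
\item $P(U)=\sup_{\mu\in\cM}[s(\mu)-e_\mu^U]$, and $\nu^+$ attains the supremum.
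\item For $\mu,\nu\in\cM$ and $\omega\in\Omega_\alpha$, the relative entropies
per site of $\mu$ with respect to $\gamma_V(\cdot|+)$, $\gamma_V(\cdot|\omega)$
and $\nu\circ\gamma_V$ have a common limit $s(\mu|U)$.
\item If $\mu\in\cM$, $s(\mu|\nu^+)=0$ and
$2^ne^{-\beta n}\mu\big(e^{2\beta\sum_{|i|\leq n}(1-\sigma(i))}\big)\to0$, then
$\mu\in\cG(\Gamma)$.
\end{enumerate}
\end{theorem}

These are Theorems 6.1 and 6.2 of \cite{MRV}. They are contained in Theorems
\ref{first} and \ref{second} below. The same is true of the extension of item 3
to all $\mu\in\cT$ with $s(\mu|\nu^+)=0$, which is due to \cite{FLR}.

General variational principles were later proved by K\"ulske, Le Ny and Redig
\cite{KLR} and by van Enter and Verbitskiy \cite{EV}. They assume almost sure
continuity or convergence of conditional probabilities, which has to be checked
in each model. The one-sided conditional probabilities of $\nu^+$ were studied
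by Bethuelsen and Conache \cite{BC}, using the Aizenman--Higuchi theorem, and by
van Enter and Shlosman \cite{ES}, using cluster expansions. The mixing result of
\cite{BC} points to another approach to the uniqueness in Theorem \ref{second},
through concentration inequalities (compare \cite{CMRU}). None of these results
is used here.

\section{Two lemmas on minus paths}

A {\em minus path} is a nearest neighbor path in $\Z^2$, possibly of one site,
on which $X=-1$. Let $C_d(x)$ be the (local) event that a minus path joins $x$
to a site at graph distance $d$ from $x$. In particular $C_0(x)=\{X(x)=-1\}$.

A {\em droplet} is a finite connected set $D\subset\Z^2$ with connected
complement. Its length $\ell(D)$ is the number of bonds leaving it. Every row
and every column that meets $D$ contains at least two of these bonds. Hence $D$
meets at most $\ell(D)/2$ columns, and $\ell(D)\geq2d+4$ if $D$ contains two
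sites at distance $d$.

The first lemma is the Peierls argument (see \cite{FV}, Chapter 3), with half of
the energy set aside for a perturbation.

\begin{lemma}\label{peierls}
Let $\Delta$ be a rectangle, $x\in\Delta$, $d\geq0$, and let $\QQ$ be the tilt
of $\PP_\Delta^+$ by $G$. Suppose that, for every droplet $D\subset\Delta$ with
$x\in D$ and $\ell(D)\geq2d$, flipping all spins in $D$ changes $G$ by at most
$\beta\ell(D)$. Then $\QQ[C_d(x)]\leq e^{-2d-4}$.
\end{lemma}

\Proof On $C_d(x)$, the minus cluster of $x$ with its holes filled is a droplet
$D\subset\Delta$ of length $\ell\geq2d+4$, and every bond leaving $D$ joins
opposite spins. Flipping $D$ is injective and multiplies the $\QQ$-weight by at
least $e^{2\beta\ell-\beta\ell}$. So a given $D$ occurs with probability at most
$e^{-\beta\ell}$. The bonds leaving $D$ are dual to a circuit around $x$, so
there are at most $\ell3^\ell$ droplets of length $\ell$ containing $x$.
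Finally $\sum_{\ell\geq2d+4}\ell3^\ell e^{-\beta\ell}\leq e^{-2d-4}$.\QED

The second lemma is the usual screening by plus spins, familiar from the work of
Russo \cite{Ru} and of Georgii and Higuchi \cite{GH}.

\begin{lemma}\label{screen}
Let $\Delta$ be finite, $A\subset\Delta$ and $B\subset\Delta^c$. Let $E$ be the
event that no minus path in $\Delta$ joins $A$ to a neighbor of $B$. Let $\eta'$
be plus on $B$ and equal to $\eta$ elsewhere. Then
$\PP_\Delta^\eta(f|E)\geq\PP_\Delta^{\eta'}(f)$ for every increasing function
$f$ of the spins in $A$.
\end{lemma}

\Proof Let $S$ be the set of sites joined to a neighbor of $B$ by a minus path
in $\Delta$, so that $E=\{S\cap A=\emptyset\}$. Take a possible value $s$ of $S$
that misses $A$, and let $s'$ consist of the neighbors of $s\cup B$ in
$\Delta\setminus s$. The event $S=s$ says exactly that $X$ is minus on $s$ and
plus on $s'$. No other site of $\Delta$ is adjacent to $s\cup B$. By the Markov
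property and FKG,
\[
\PP_\Delta^\eta(f|S=s)=\PP_\Delta^{\eta'}(f|X=+1\mbox{ on }s\cup s')
\geq\PP_\Delta^{\eta'}(f).
\]
Now average over $s$.\QED

\section{Variational Principle}

\subsection{Existence of thermodynamic functions}

\subsubsection{Energy density and pressure}

One-sided telescoping of the energy and a similar use of subadditivity appear in
\cite{KLR}. Here monotonicity takes the place of their continuity assumption.

\begin{proposition}\label{free}
The pressure $P(U)$ exists and is finite. For every $\mu\in\cT$ the series in
(\ref{eP}) converges absolutely in $L^1(\mu)$, and
$e_\mu^U=\lim_V\mu(H_V)/|V|$.
\end{proposition}

\Proof By (\ref{sub}), $\log Z_V$ is superadditive in $|V|$ and is $O(|V|)$. So
Fekete's lemma gives $P(U)$. For $m\geq0$ let
\[
\varphi_m(\sigma)=H_{[-m,0]}(\sigma)-H_{[-m,-1]}(\sigma)
 =1_{\{\sigma(0)=-1\}}\;b_0(\sigma^{[-m,-1]}).
\]
By (\ref{b}) these functions are bounded by $8\beta$ and decrease to a limit
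$\varphi$. With $\varphi_{-1}:=0$ we have
$U([-m,0],\cdot)=\varphi_m-\varphi_{m-1}$, so
\[
\sum_{m\geq0}|U([-m,0],\cdot)|\leq24\beta,\qquad
\sum_{m\geq0}U([-m,0],\cdot)=\varphi .
\]
The series in (\ref{eP}) contains $m+1$ translates of $[-m,0]$, each with weight
$1/(m+1)$. It therefore converges absolutely in $L^1(\mu)$, and
$e_\mu^U=\mu(\varphi)$. Finally $\mu(H_V)=\sum_{m=0}^{|V|-1}\mu(\varphi_m)$ and
$\mu(\varphi_m)\to\mu(\varphi)$.\QED

\subsubsection{Independence of the boundary condition}

The next estimate is the main step. It is uniform in the configuration inside
$V$, which is why no assumption on $\mu$ will be needed.

\begin{proposition}\label{bc}
For an interval $V\ni0$ put
\[
I_V(\omega)=H(V)+\log\frac{\gamma_V(-|\omega)}{\gamma_V(+|\omega)} .
\]
Then, for all $\sigma$ and $\omega$,
\begin{equation}\label{bc1}
\Big|\log\frac{\gamma_V(\sigma|\omega)}{\gamma_V(\sigma|+)}\Big|
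\leq I_V(\omega)\leq16\beta|V|,
\end{equation}
and, for every fixed integer $a\geq8$,
\begin{equation}\label{bc2}
\sup\{I_V(\omega):\omega\in K_{a|V|}\}=o(|V|).
\end{equation}
\end{proposition}

\Proof Let $r(\sigma)=\gamma_V(\sigma|\omega)/\gamma_V(\sigma|+)$, so that
$I_V(\omega)=\log[r(-)/r(+)]$. Turning $\sigma(i)$ from plus to minus multiplies
$r$ by $\exp[b_i(\sigma^V)-b_i(\sigma_V\omega_{V^c})]$, which lies in
$[1,e^{16\beta}]$. Thus all values of $r$ lie between $r(+)$ and $r(-)$, and so
does their $\gamma_V(\cdot|+)$-average, which is $1$. This proves (\ref{bc1}).

For (\ref{bc2}) put $n=|V|$, $N=an$ and $W=[-N,N]$.

\medskip\noindent
\underline{a) The spins in $W$.}
The set $W\setminus V$ consists of two intervals $W_1$ and $W_2$. By (\ref{sub}),
\begin{align*}
I_V(-^W)&=H(V)+H(W\setminus V)-H(W)\\
&\leq H(V)+H(W_1)+H(W_2)-H(W).
\end{align*}
By (\ref{sub}) and Fekete's lemma there is a real number $\tau$ such that
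$H(J)/|J|\to\tau$ for intervals $J$ with $|J|\to\infty$. The four intervals
above have lengths between $n$ and $(2a+1)n$, and $|V|+|W_1|+|W_2|=|W|$. The
terms in $\tau$ cancel, leaving $I_V(-^W)=o(n)$.

\medskip\noindent
\underline{b) The spins outside $W$.}
It remains to show that
\begin{equation}\label{far}
I_V(\omega)\leq I_V(-^W)+\log2\qquad\mbox{for }\omega\in K_N .
\end{equation}
Take $\Lambda\supset W$ and $\Delta=(\Lambda\setminus\Z)\cup V$. Let $E$ be the
event of Lemma \ref{screen} with $A=V$ and $B=\Z\setminus W$. If $E$ fails,
consider an offending path after its last visit to $V$. It stays in one of the
two rectangles that form $\Lambda\setminus\Z$, and there it realizes
$C_{N-n}(x)$ for one of the $2n$ sites $x=(i,\pm1)$, $i\in V$.

Condition on $X_V=\sigma_V$ and put $\xi=\sigma_V\omega_{V^c}$. The law of the
spins in the upper rectangle is its plus measure tilted by
\[
G=-2\beta\sum_{j\in\Lambda\cap\Z\,:\ \xi(j)=-1}X(j,1).
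\]
A droplet $D\ni x$ of length $\ell\geq2(N-n)\geq N$ meets only columns in
$[-\ell,\ell]$. Since $\omega\in K_N$, the configuration $\xi$ has at most
$n+\ell/8\leq\ell/4$ minus spins there. So flipping $D$ changes $G$ by at most
$4\beta\cdot\ell/4$, and Lemma \ref{peierls} applies. The lower rectangle is
symmetric, and we obtain
\[
\PP_\Delta^\omega[E^c|X_V=\sigma_V]\leq2ne^{-N}\leq\tfrac12
\qquad\mbox{for every }\sigma .
\]
Consequently
\[
\frac{\PP_\Delta^\omega[X_V=-]}{\PP_\Delta^\omega[X_V=+]}
\leq2\,\frac{\PP_\Delta^\omega[X_V=-\,|E]}{\PP_\Delta^\omega[X_V=+\,|E]}
\leq2\,\frac{\PP_\Delta^{-^W}[X_V=-]}{\PP_\Delta^{-^W}[X_V=+]} .
\]
The second inequality uses Lemma \ref{screen} and $\omega^W\geq-^W$. Letting
$\Lambda\uparrow\Z^2$ gives (\ref{far}).\QED

\subsection{First part of the variational principle}

\begin{theorem}\label{first}
\begin{enumerate}
\item Let $\mu\in\cT$, $\nu\in\cM$ and $\omega\in K$ (for instance
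$\omega\in\Omega_\alpha$). If $\rho_V$ is any one of $\gamma_V(\cdot|+)$,
$\gamma_V(\cdot|\omega)$ and $\nu\circ\gamma_V$, then
\begin{equation}\label{rel}
\lim_V\frac{S_V(\mu|\rho_V)}{|V|}=P(U)-s(\mu)+e_\mu^U=:s(\mu|U).
\end{equation}
\item $\nu^+\in\cM$, and $s(\mu|\nu^+)=s(\mu|U)$ for all $\mu\in\cT$.
\item $P(U)$ is the supremum of $s(\mu)-e_\mu^U$ over $\cT$, and also over
$\cM$. It is attained at $\nu^+$.
\end{enumerate}
\end{theorem}

\Proof
1. Since $\gamma_V(\sigma|+)=e^{-H_V(\sigma)}/Z_V$, we have
\[
S_V(\mu|\gamma_V(\cdot|+))=\log Z_V-S_V(\mu)+\mu(H_V),
\]
and Proposition \ref{free} settles the first choice of $\rho_V$. For the other
two it is enough that $\log[\rho_V(\sigma_V)/\gamma_V(\sigma|+)]=o(n)$ uniformly
in $\sigma$, where $n=|V|$. For $\gamma_V(\cdot|\omega)$ this is Proposition
\ref{bc}, since $\omega\in K_{8n}$ for large $n$. For $\nu\circ\gamma_V$, take
$c$ from (\ref{temp}) and an integer $a\geq\max(8,16\beta/c)$. Integrating
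separately over $K_{an}$ and its complement, we get from Proposition \ref{bc}
\[
(1-2e^{-can})\,e^{-o(n)}\leq
\frac{(\nu\circ\gamma_V)(\sigma_V)}{\gamma_V(\sigma|+)}
\leq e^{o(n)}+2e^{-can}e^{16\beta n}\leq e^{o(n)}+2 .
\]

2. Let $F$ count the minus spins in an interval of $k$ sites of the line. A
droplet $D$ contains at most $\ell(D)/2$ sites of the line, so Lemma
\ref{peierls} applies, with $d=0$, to the tilt $\QQ$ of $\PP_\Lambda^+$ by
$\beta F$. It gives $\QQ(F)\leq e^{-4}k\leq k/40$. By the second inequality in
(\ref{jensen}), and on letting $\Lambda\uparrow\Z^2$, we get
$\nu^+(e^{\beta F})\leq e^{\beta k/40}$. Hence
\[
\nu^+[F>k/20]\leq e^{-\beta k/40}\leq e^{-2k}.
\]
For $\alpha=81/80$, the event $F>k/20$ says that the average spin is below
$8\alpha/9$. So $\nu^+[l_0^{\alpha,\pm}>n]\leq\sum_{k\geq n}e^{-2k}\leq e^{-n}$,
and $\nu^+\in\cM$. As $\nu^+\circ\gamma_V=\nu^+$, item 1 now gives
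$s(\mu|\nu^+)=s(\mu|U)$.

3. The left side of (\ref{rel}) is non-negative, and
$s(\nu^+|U)=s(\nu^+|\nu^+)=0$ by item 2.\QED

\noindent{\bf Remark:}
The proof in \cite{MRV} passes through the Hamiltonians
$H_V^\omega(\sigma)=\sum_{A\cap V\neq\emptyset}U(A,\sigma_V\omega_{V^c})$. We did
not need them, but they too are controlled by Proposition \ref{bc}. If the sets
$B_1$, $B_2$ of minus spins of $\omega$ to the left and to the right of $V$ are
finite, telescoping gives
\[
H_V(\sigma)-H_V^\omega(\sigma)=\log\frac{r(\sigma)}{r(+)}
 +\big[H(B_1)+H(B_2)-H(B_1\cup B_2)\big].
\]
By (\ref{b}) the bracket is non-negative and decreases as $V$ grows. Thus
$0\leq H_V-H_V^\omega\leq I_V(\omega)-H_{\{0\}}^\omega(+)$, and by
right-continuity this extends to all $\omega$. So for every $\omega\in K$ at
which these Hamiltonians are finite, they give the same energy density and
pressure as $H_V$.

\subsection{Second part of the variational principle}

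By Theorem \ref{first}, the maximizers of $s(\mu)-e_\mu^U$ are the measures with
$s(\mu|\nu^+)=0$. To find them we use the classical idea that a differentiable
pressure has only one tangent (see \cite{Isr}).

\begin{theorem}\label{second}
If $\mu\in\cT$ and $s(\mu|\nu^+)=0$, then $\mu=\nu^+$. In particular
$\mu\in\cG(\Gamma)$.
\end{theorem}

\Proof Let $f:\Omega\to[0,1]$ depend only on the spins in $[-m,m]$. For a finite
interval $J$ let $F_J=\sum_{i\in J}f\circ\theta_i$, and let $\QQ_{J,t}$ be the
tilt of the plus phase $\PP$ by $tF_J$. We claim that
\begin{equation}\label{stable}
\epsilon(t):=\sup_J|\QQ_{J,t}(f)-\nu^+(f)|\longrightarrow0
\qquad\mbox{as }t\to0 .
\end{equation}
By compactness it suffices to show that every weak limit $\QQ$ of measures
$\QQ_{J_k,t_k}$ with $t_k\to0$ equals $\PP$.

Flipping a spin changes $tF_J$ by at most $(2m+1)|t|$, and not at all if the
spin is off the line. This has two consequences. First, in each finite $\Delta$
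the conditional probabilities of $\QQ_{J_k,t_k}$ converge to $\PP_\Delta^\eta$,
uniformly in $\eta$. So $\QQ$ is a Gibbs measure of the Ising model. Second, when
$(2m+1)|t|\leq\beta$, Lemma \ref{peierls} applies to the tilt of $\PP_\Lambda^+$
by $tF_J$, for all $\Lambda$, $x$ and $d$. Since $C_d(x)$ is local, its bound
passes to $\QQ_{J,t}$ and then to $\QQ$.

Let $g\geq0$ be an increasing function of the spins in a finite set
$A\subset\Z^2$. Let $E_\Lambda$ be the event of Lemma \ref{screen} with
$\Delta=\Lambda$ and $B=\Lambda^c$. Conditioning on the spins outside $\Lambda$
gives
\[
\QQ(E_\Lambda)\,\PP_\Lambda^+(g)\leq\QQ(g)\leq\PP_\Lambda^+(g).
\]
Since $\QQ[C_d(x)]\leq e^{-2d-4}$, we have $\QQ(E_\Lambda)\to1$ as
$\Lambda\uparrow\Z^2$. Hence $\QQ(g)=\PP(g)$ for all such $g$, so $\QQ=\PP$, and
(\ref{stable}) is proved.

Now apply (\ref{jensen}) to $\rho=\nu^+$ and $G=tF_J$, with $J=[-n,n]$ and
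$V=[-n-m,n+m]$. As $\QQ_{J,t}(f\circ\theta_i)=\QQ_{J-i,t}(f)$, we find
\[
t|J|\mu(f)-S_V(\mu|\nu^+)\ \leq\ t\,\QQ_{J,t}(F_J)
\ \leq\ |J|\big(t\nu^+(f)+|t|\epsilon(t)\big).
\]
Dividing by $|J|$ and letting $n\to\infty$ gives
$t[\mu(f)-\nu^+(f)]\leq|t|\epsilon(t)$. Divide by $|t|$ and let $t\to0$ from
both sides to conclude that $\mu(f)=\nu^+(f)$.\QED

\subsection{Open Problem}

If $\mu\in\cM\cap\cG(\Gamma)$, then (\ref{rel}) with $\nu=\mu$ gives
$s(\mu|U)=0$. So $\nu^+$ is the only measure in $\cM$ that is consistent with
$\Gamma$. The question raised at the end of \cite{MRV}, whether the projection
of the minus phase is consistent with $\Gamma$, concerns boundary conditions
outside $K$. Our argument does not decide it.

\end{document}
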